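\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\setlist[enumerate]{font=\normalfont,label={(\arabic*)}}

\begin{document}

\title[Large deviations of quantum dynamics]{Large deviations of quantum dynamics with ergodic potentials}
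\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact exponential rate of the probability that a quantum particle in a one-dimensional ergodic potential travels at a given velocity. The rate is a mountain pass value built from the Lyapunov exponent at complex energies. It exists for every bounded potential that has a density of states, and it depends neither on the spectral type nor on the finitely supported initial state. As an application, we show that the imaginary gauge method gives exactly the convex envelope of this rate, and that the rate itself can fail to be convex, even for a periodic potential.
\end{abstract}

\maketitle

\section{Introduction}

Let $V:\Z\to\R$ be bounded, and let $H:\ell^2(\Z)\to\ell^2(\Z)$ be the Schr\"odinger operator
\begin{equation}\label{H}
[Hu]_n=u_{n+1}+u_{n-1}+V(n)u_n .
\end{equation}
For a unit vector $\psi$ and a set $M\subseteq\R$, write
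\begin{equation*}
u_n(t)=\langle\delta_n,\e^{-\ii tH}\psi\rangle,\qquad
P_t(M)=\sum_{n\in M\cap\Z}|u_n(t)|^2 .
\end{equation*}
If $\psi$ is finitely supported and $v$ is large, then $P_t([vt,\infty))$ is exponentially small in $t$. This is the one-particle form of the Lieb--Robinson bound \cite{LR}. The \emph{large deviation problem} asks whether this probability has an exact exponential rate, and what that rate is.

In physics such rates are called velocity-dependent Lyapunov exponents \cite{KHN}. For free fermions with one-particle Hamiltonian $H$ and $\psi=\delta_0$, the anticommutator $\{c_n(t),c_0^*\}$ equals $u_n(t)$. The problem is thus to find the optimal exponent in the Lieb--Robinson bound along each ray of space-time.

The known results on this rate rely on translation invariance. Sunada and Tate \cite{ST} found it for homogeneous quantum walks on the line by steepest descent. Cedzich, Joye, Werner and Werner \cite{CJWW} proved a large deviation upper bound for general translation-invariant lattice dynamics, with a rate function given by a Legendre transform. They left lower bounds aside, noting that these would depend on the state. Upper bounds for electric quantum walks appear in the recent work \cite{ACS}.

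For aperiodic potentials, other features of the light cone have been studied. These include sub-ballistic cones \cite{DLLY}, lower bounds on the Lieb--Robinson velocity \cite{DLY,Kac}, and the decay rate of the phase average of $\sup_t|u_n(t)|$ for the supercritical almost Mathieu operator \cite{JKL}. To our knowledge, the rate as a function of $v$ was not known for the Anderson, almost Mathieu or Fibonacci models. In this paper we find it for all bounded ergodic potentials.

\subsection{The rate function}

Let $H_{[1,n]}$ be the restriction of $H$ to $\{1,\dots,n\}$. Following \cite{GK03}, we call $V$ \emph{selfaveraging} if the normalized eigenvalue counting measures of $H_{[1,n]}$ converge weakly to a measure $\dd N$. In that case we put
\begin{equation}\label{thouless}
L(z)=\int_{\R}\log|z-E|\,\dd N(E).
\end{equation}

If $V(n)=\varphi(T^nx)$, with $T$ an invertible ergodic transformation and $\varphi$ bounded and measurable, then $V$ is selfaveraging for almost every $x$. If $T$ is a uniquely ergodic homeomorphism of a compact metric space and $\varphi$ is continuous, this holds for every $x$. In both cases $\dd N$ is the density of states measure, and $L$ is the Lyapunov exponent by the Thouless formula \cite{AS83,DF}.

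For $v>0$, define
\begin{equation*}
\Phi_v(z)=vL(z)-\im z .
\end{equation*}
This function is harmonic in the upper half-plane $\C_+$. For $a\in\R$, let $\Omega_v(a)$ be the union of the unbounded components of $\{z\in\C_+:\Phi_v(z)<a\}$. The \emph{rate function} is
\begin{equation}\label{J}
J(v)=\inf\big\{a\in\R:\ \dist(\Omega_v(a),\R)=0\big\}.
\end{equation}
In words, $J(v)$ is the height of the lowest pass of $\Phi_v$ on the way from the real axis to infinity. It is finite, nonnegative, nondecreasing and continuous (Lemma \ref{basic}).

Our main result is the following.

\begin{theorem}\label{main}
Let $V$ be bounded and selfaveraging, and let $\psi$ be a unit vector whose support is bounded above. Let $v>0$, and let $k(t)$ be integers with $k(t)/t\to v$. Then
\begin{align}
\lim_{t\to\infty}\frac1t\log\sup_{0\leqslant s\leqslant t}|u_{k(t)}(s)|&=-J(v),\label{site}\\
\lim_{t\to\infty}\frac1t\log\sup_{0\leqslant s\leqslant t}P_s([vt,\infty))&=-2J(v).\label{tail}
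\end{align}
\end{theorem}

No mixing, arithmetic or spectral assumption is made, and $L$ need not be continuous. For an ergodic potential and a finitely supported $\psi$, the same statement holds for motion to the left, by reflection.

Above an explicit velocity, the supremum over earlier times can be removed. Put
\begin{equation}\label{vc}
L^+=\max_{E\in\supp\dd N}L(E),\qquad v_c=\sup\{v>0: J(v)\leqslant vL^+\},
\end{equation}
with $\sup\emptyset=0$. The number $v_c$ is finite by Lemma \ref{basic}.

\begin{theorem}\label{ldp}
Let $V$ and $\psi$ be as in Theorem \ref{main}. Then we have the following:
\begin{enumerate}
\item If $v>0$ and $v_c\leqslant v<v'\leqslant\infty$, then
\begin{equation*}
\lim_{t\to\infty}\frac1t\log P_t([vt,v't))=-2J(v).
\end{equation*}
\item If $L^+=0$, then for every $v>0$,
\begin{equation*}
\lim_{t\to\infty}\frac1t\log P_t([vt,\infty))=-2J(v).
\end{equation*}
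\end{enumerate}
\end{theorem}

Part (1) is a full large deviation principle on $(v_c,\infty)$. Part (2) covers all periodic potentials, all Sturmian potentials \cite{BIST}, and the subcritical and critical almost Mathieu operators at every irrational frequency and every phase \cite{BJ02}.

\begin{remark}
If $L^+>0$ and $v<v_c$, we obtain the exact rate in the form \eqref{site}, \eqref{tail}. We do not prove a lower bound at the single time $t$ in this range, and we do not know whether one holds in general.
\end{remark}

The rate can often be computed. For $\eta>0$, let
\begin{equation*}
\ell(\eta)=\min_{E\in\R}L(E+\ii\eta).
\end{equation*}

\begin{corollary}\label{explicit}
Let $V$ be bounded and selfaveraging. Then the following hold:
\begin{enumerate}
\item $J(v)>0$ if and only if $v>v_*:=\inf_{\eta>0}\eta/\ell(\eta)$.
\item Suppose that $z=E+\ii\eta$ satisfies $L(z)=\ell(\eta)$, and let $v=1/\partial_\eta L(z)$. Then $J(v)=v\ell(\eta)-\eta$.
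\item If $\dd N$ has a density bounded by $\rho$, then $J(v)=v\inf_{\R}L$ for $v\leqslant 1/(\pi\rho)$.
\end{enumerate}
\end{corollary}

We give two examples. First, let $V(n)\to0$ as $n\to+\infty$. Then $\dd N$ is the free density of states, $L^+=0$ and $\ell(\eta)=\operatorname{arcsinh}(\eta/2)$. Hence $J(v)=0$ for $v\leqslant2$, and
\begin{equation*}
J(v)=v\operatorname{arccosh}(v/2)-\sqrt{v^2-4}\qquad\text{for } v>2 .
\end{equation*}
So $P_t([vt,\infty))$ has the same exponential rate as for the free particle, even if $H$ has pure point spectrum.

Second, consider the Anderson model whose single-site distribution has a compactly supported density bounded by $\rho$. By Wegner's estimate \cite{Weg}, part (3) applies. Thus, almost surely,
\begin{equation*}
\lim_{n\to\infty}\frac1n\log\sup_{0\leqslant s\leqslant\tau n}|u_n(s)|=-\inf_{\R}L\qquad\text{for all }\tau\geqslant\pi\rho .
\end{equation*}

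\subsection{Comparison with the imaginary gauge method}

The usual way to bound $P_t$ goes back to Combes and Thomas \cite{CT}, and it is the method of \cite{CJWW}. Let $Q$ be the position operator and $g>0$. Then $H_g=\e^{gQ}H\e^{-gQ}$ is the Hatano--Nelson operator
\begin{equation*}
[H_gu]_n=\e^{-g}u_{n+1}+\e^{g}u_{n-1}+V(n)u_n .
\end{equation*}
The norm of $\e^{-\ii tH_g}$ grows at the exponential rate $\Lambda(g)=\max\{\im z:z\in\sigma(H_g)\}$. Chebyshev's inequality therefore gives
\begin{equation}\label{gauge}
\limsup_{t\to\infty}\frac1t\log P_t([vt,\infty))\leqslant-2\sup_{g>0}\big(gv-\Lambda(g)\big).
\end{equation}
It is natural to ask whether \eqref{gauge} is sharp. In general it is not.

\begin{theorem}\label{convex}
The following conclusions hold:
\begin{enumerate}
\item Let $T$ be a minimal and uniquely ergodic homeomorphism of a compact connected metric space, and let $V(n)=\varphi(T^nx)$ with $\varphi$ real and continuous. Then
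\begin{equation*}
\Lambda(g)=\sup_{v>0}\big(gv-J(v)\big)\qquad\text{for all }g>0 .
\end{equation*}
Hence the supremum in \eqref{gauge} is the convex envelope of $J$.
\item Let $V$ have period five, with values $0,\,0,\,\lambda^3-\lambda^2,\,\lambda^3,\,\lambda^3+\lambda^2$. For all large $\lambda$, the function $J$ is not convex on $\{v:J(v)>0\}$.
\end{enumerate}
\end{theorem}

By Theorem \ref{ldp}, the true rate in the example of part (2) is $2J$. The rate function of \cite{CJWW} is convex, so it is strictly smaller than the true rate at some velocities outside the light cone.

\section{Preliminary}

Throughout, $V$ is bounded and selfaveraging, and
\begin{equation*}
B=2+\sup_n|V(n)|,\qquad I=[-B,B].
\end{equation*}
By eigenvalue interlacing, translating $V$ does not change $\dd N$. After a translation we may therefore assume that $\max\supp\psi=0$.

\subsection{Decay of the resolvent}

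For $z\in\C\setminus I$, let $r_n(z)=\langle\delta_n,(z-H)^{-1}\psi\rangle$. Since $r_0(z)=\psi_0/z+O(z^{-2})$ at infinity and $\psi_0\neq0$, the zeros of $r_0$ are isolated in $\C\setminus I$.

\begin{lemma}\label{resolvent}
Uniformly on compact subsets of $\C\setminus I$, as $n\to\infty$,
\begin{equation}\label{rn}
|r_n(z)|=|r_0(z)|\,\e^{-n(L(z)+o(1))}.
\end{equation}
Moreover, $L>0$ on $\C\setminus I$ and $L\geqslant0$ on $\C$.
\end{lemma}

\begin{proof}
Let $H_+$ be the restriction of $H$ to $\{n\geqslant1\}$, and let $G$ be the kernel of $(z-H_+)^{-1}$. The vector $r=(r_n)_{n\geqslant1}$ satisfies $(z-H_+)r=r_0\delta_1$. Hence $r_n=r_0G(n,1)$.

For $1\leqslant j\leqslant n$, the function $j\mapsto G(j,n)$ is a multiple of the Dirichlet solution $p_j(z)=\det(z-H_{[1,j-1]})$, where $p_1=1$. Thus $G(n,n)=p_nG(1,n)$, and by the symmetry of $G$,
\begin{equation*}
r_n(z)=r_0(z)\,G(n,n)/p_n(z).
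\end{equation*}
Since $V$ is selfaveraging, $\frac1n\log|p_n|\to L$ locally uniformly on $\C\setminus I$.

It remains to bound $G(n,n)$, which is an average of $(z-E)^{-1}$ over $E\in I$. Let $E_0$ be the point of $I$ nearest to $z$, and let $d=|z-E_0|$. For $E\in I$ we have $\re\frac{z-E_0}{z-E}\geqslant d^2(|z|+B)^{-2}$. Therefore
\begin{equation*}
d\,(|z|+B)^{-2}\leqslant|G(n,n)|\leqslant d^{-1},
\end{equation*}
which proves \eqref{rn}.

As $|r_n|\leqslant d^{-1}$, we get $L\geqslant0$ on $\C\setminus I$. The function $L$ is harmonic and nonconstant on this connected set, so it is positive there. Finally, $L(E+\ii\eta)$ decreases to $L(E)$ as $\eta\downarrow0$, so $L\geqslant0$ on $\R$.
\end{proof}

\subsection{The rate function}

We also use the function
\begin{equation*}
\Psi_v(z)=vL(z)-\max\{\im z,0\}.
\end{equation*}
It satisfies $\Psi_v\leqslant\Phi_v$, with equality in the closed upper half-plane.

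Call $R$ \emph{admissible} for $(v,a)$ if $R>B+v$ and $v\log(R-B)>a+1$. For $|z|\geqslant R$ we have $L(z)\geqslant\log(R-B)$ and $|\nabla L(z)|<1/v$. Hence, for $|z|\geqslant R$:
\begin{enumerate}[label={(R\arabic*)}]
\item if $\im z\leqslant1$, then $\Psi_v(z)>a$;
\item if $\im z>0$, then $\Phi_v$ strictly decreases along the upward vertical ray from $z$. In particular, $z\in\Omega_v(b)$ for every $b>\Phi_v(z)$.
\end{enumerate}
Every point of $\Omega_v(a)$ is joined to $\{|z|\geqslant R\}$ by a compact path inside $\Omega_v(a)$. So (R2) gives
\begin{equation}\label{union}
\Omega_v(a)=\bigcup_{b<a}\Omega_v(b).
\end{equation}

\begin{lemma}\label{basic}
The following conclusions hold:
\begin{enumerate}
\item $J(v)\leqslant\sup_{\eta>0}\Phi_v(E+\ii\eta)$ for every $E\in\R$.
\item Let $\Gamma$ be a simple polygonal curve in a strip $\{0<\eta_1\leqslant\im z\leqslant\eta_2\}$, running from $\re z=-\infty$ to $\re z=+\infty$. Then $J(v)\geqslant\inf_\Gamma\Phi_v$. In particular,
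\begin{equation}\label{line}
J(v)\geqslant v\ell(\eta)-\eta\qquad\text{for all }\eta>0 .
\end{equation}
\item $J$ is finite, nonnegative, nondecreasing and locally Lipschitz on $(0,\infty)$. Moreover, $J(0+)=0$ and $J(v)\geqslant v\log v-v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a$ exceeds the supremum, the whole vertical ray lies in $\Omega_v(a)$.

(2) Let $a=\inf_\Gamma\Phi_v$. The set $\{z\in\C_+:\Phi_v(z)<a\}$ misses $\Gamma$, and its part below $\Gamma$ is bounded. So $\Omega_v(a)$ lies above $\Gamma$, and $J(v)\geqslant a$.

(3) We have $L(\ii\eta)\leqslant\log(B+\eta)$ and $\ell(\eta)\geqslant\max\{0,\log\eta\}$. Together with (1) and \eqref{line}, this gives every claim except monotonicity and continuity. Monotonicity holds because $\Phi_v$ increases with $v$.

Now fix $0<v_1<v_2$. Let $R$ be admissible for $(v,J(v_2)+1)$ for all $v\in[v_1,v_2]$, and let $M=\max_{|z|\leqslant R}L$. Take $v_1\leqslant v<v'\leqslant v_2$ and $J(v)<a<J(v)+1$. By (R1), a point of $\Omega_v(a)$ near the real axis has $|z|<R$. It is joined to the circle $|z|=R$ by a path in $\Omega_v(a)\cap\{|z|\leqslant R\}$. On this path $\Phi_{v'}<a+M(v'-v)$. By (R2), the point lies in $\Omega_{v'}(a+M(v'-v))$. Letting $a\downarrow J(v)$ gives $J(v')\leqslant J(v)+M(v'-v)$.
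\end{proof}

The next lemma explains the role of $v_c$.

\begin{lemma}\label{separated}
If $v>v_c$, then $\dist(\Omega_v(J(v)),\R)>0$.
\end{lemma}

\begin{proof}
Write $J=J(v)$ and $\Omega=\Omega_v(J)$. Suppose that $\dist(\Omega,\R)=0$. By (R1), $\Omega$ accumulates at some $E\in\R$. It suffices to find a connected set $O\subseteq\C_+$ with
\begin{equation*}
O\cap\Omega\neq\emptyset,\qquad \sup_O\Phi_v<J,\qquad \dist(O,\R)=0 .
\end{equation*}
Indeed, \eqref{union} then gives $O\subseteq\Omega_v(a)$ for some $a<J$, which contradicts \eqref{J}.

{\bf Case 1:} $vL(E)<J$. Since $L$ is upper semicontinuous, a small half-disc centered at $E$ serves as $O$.

{\bf Case 2:} $vL(E)\geqslant J$. As $J>vL^+$, we have $E\notin\supp\dd N$. So $L$ is harmonic near $E$, and $\Phi_v(E)=J$ by continuity. Also $\partial_\eta L(E)=0$. Hence, for small $\rho>0$, the function $\Phi_v$ strictly decreases in the upward direction on the rectangle $|\re z-E|\leqslant\rho$, $0\leqslant\im z\leqslant\rho$.

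Choose $\rho'\leqslant\rho$ such that $\Phi_v<J$ on the segment $S=[E-\rho',E+\rho']+\ii\rho$. By \eqref{thouless}, $L$ is strictly concave on the real axis near $E$. So there is a real $E'$ with $|E'-E|\leqslant\rho'$ and $\Phi_v(E')<J$. There is also a point $z_1\in\Omega$ directly below $S$. Let $O$ consist of $S$ and the two vertical segments joining $S$ to $z_1$ and to $E'$, with the point $E'$ removed.
\end{proof}

\subsection{Two facts from function theory}

\begin{lemma}[\cite{Rudin}, Theorem 13.5]\label{rudin}
Let $K$ be a compact subset of an open set $U\subseteq\C$. There is a polygonal cycle $\gamma$ in $U\setminus K$ with $\Ind_\gamma=1$ on $K$ and $\Ind_\gamma=0$ on $\C\setminus U$.
\end{lemma}

\begin{lemma}[\cite{Hor}, Theorem 4.1.9]\label{compact}
Let $(h_j)$ be subharmonic functions on a domain, locally uniformly bounded above. Then either $h_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function.
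\end{lemma}

We will also use that a subharmonic function is the limit of its averages over shrinking discs. Consequently, if it is bounded above by a continuous function, or equal to one, almost everywhere on an open set, then the same holds everywhere on that set.

\section{Large deviations}

In this section we fix $v>0$ and write
\begin{equation*}
J=J(v),\qquad \Omega=\Omega_v(J).
\end{equation*}
We also fix a radius $R$ admissible for $(v,J+1)$. All limits are taken along a sequence $t\to\infty$, with integers $k=k(t)$ such that $k/t\to v$. Theorems \ref{main} and \ref{ldp} reduce to the following two propositions.

\begin{proposition}\label{upper}
We have
\begin{equation*}
\limsup\frac1t\log\sup_{0\leqslant s\leqslant t}\sum_{n\geqslant k}|u_n(s)|^2\leqslant-2J .
\end{equation*}
\end{proposition}

\begin{proposition}\label{lower}
The following lower bounds hold:
\begin{enumerate}
\item $\displaystyle\liminf\frac1t\log\sup_{0\leqslant s\leqslant t}|u_k(s)|\geqslant-J$.
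\item If $v>v_c$, then for every $\varepsilon>0$,
\begin{equation*}
\liminf\frac1t\log\sum_{|n-k|\leqslant\varepsilon t}|u_n(t)|^2\geqslant-2J .
\end{equation*}
\end{enumerate}
\end{proposition}

The upper bound comes from a contour integral of the resolvent, as in Damanik and Tcheremchantsev \cite{DT}, taken here over an optimal contour. The main work is the lower bound. The integrand is known only up to a factor $\e^{o(t)}$, the pass may be degenerate or lie on the spectrum, and several passes may interfere. We therefore avoid steepest descent and study a Cauchy transform of the integrand. If the wave function were too small, this transform would be too small near infinity, and subharmonicity would carry the gain to the pass, where it is impossible. Arguments of this kind are familiar in rational approximation; see for instance \cite{GR}.

\subsection{Proof of Proposition \ref{upper}}

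We first construct the contour.

\begin{lemma}\label{cycle}
For every $a<J$ there is a polygonal cycle $\gamma_a$ in $\C\setminus I$ with the following properties:
\begin{enumerate}
\item $\Psi_v>a$ on $\gamma_a$, and $\Ind_{\gamma_a}=1$ on $I$.
\item $\Ind_{\gamma_a}=0$ on $\Omega_v(a)$.
\item $\Ind_{\gamma_a}(z)=1$ if $z\in\C_+\setminus\Omega$ and $\Phi_v(z)\leqslant a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a'\in(a,J)$. The set $Z=I\cup\{z:\Psi_v(z)\leqslant a\}$ is closed, because $L$ is continuous off $I$. Split it as
\begin{equation*}
Z_\infty=Z\cap\Omega_v(a'),\qquad K=Z\setminus\Omega_v(a').
\end{equation*}
The set $\Omega_v(a')$ has positive distance from $\R$, and $\Psi_v=a'$ on its boundary. So this boundary misses $Z$, and both $Z_\infty$ and $K$ are closed. By (R1) and (R2), $K$ is bounded. It also contains $I$. Now apply Lemma \ref{rudin} with $U=\C\setminus Z_\infty$.
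\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $a<J$. By the holomorphic functional calculus,
\begin{equation*}
u_n(s)=\frac1{2\pi\ii}\oint_{\gamma_a}\e^{-\ii sw}r_n(w)\,\dd w .
\end{equation*}
Take $\varepsilon>0$ so small that $c=\min_{\gamma_a}L-\varepsilon>0$. By Lemma \ref{resolvent}, for large $t$, all $0\leqslant s\leqslant t$ and all $n\geqslant k$,
\begin{align*}
|u_n(s)|&\leqslant C\max_{w\in\gamma_a}\exp\big(t\max\{\im w,0\}-n(L(w)-\varepsilon)\big)\\
&\leqslant C\e^{-t(a-v\varepsilon-o(1))}\e^{-c(n-k)} .
\end{align*}
Square this, sum over $n\geqslant k$, and let $\varepsilon\downarrow0$ and $a\uparrow J$.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}

Define holomorphic functions on $\C\setminus I$ by
\begin{equation*}
A_t(z)=\e^{-\ii tz}r_k(z),\qquad
F_t(z)=\langle\delta_k,\e^{-\ii tH}(z-H)^{-1}\psi\rangle .
\end{equation*}
Then $|F_t(z)|\leqslant1/\dist(z,I)$. By Lemma \ref{resolvent}, locally uniformly on $\C\setminus I$,
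\begin{equation}\label{At}
|A_t(z)|=|r_0(z)|\,\e^{-t(\Phi_v(z)+o(1))}.
\end{equation}
Let $D$ be the union of the bounded components of $\{z\in\C_+:\Phi_v(z)<J\}$. Thus this sublevel set is the disjoint union of the open sets $\Omega$ and $D$.

\begin{lemma}\label{Ft}
The following conclusions hold:
\begin{enumerate}
\item $\limsup\frac1t\log|F_t(z)|\leqslant-J$ for every $z\in\Omega$.
\item $\limsup\frac1t\log|F_t(z)|\leqslant-J$ for almost every $z\in\C\setminus I$ with $\Phi_v(z)\geqslant J$.
\item $\lim\frac1t\log|F_t(z)|=-\Phi_v(z)$ for every $z\in D$ with $r_0(z)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a<J$ and $z\notin I\cup\gamma_a$. The spectral theorem and the residue theorem give
\begin{equation*}
F_t(z)=\Ind_{\gamma_a}(z)A_t(z)+\frac1{2\pi\ii}\oint_{\gamma_a}\frac{A_t(w)}{z-w}\,\dd w .
\end{equation*}
Since $\Phi_v\geqslant\Psi_v>a$ on $\gamma_a$, the integral is $O(\e^{-ta})$ by \eqref{At}.

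If $z\in\Omega$, then $z\in\Omega_v(a)$ for all $a$ close to $J$, by \eqref{union}. The index is then zero, which proves (1).

For (2), fix a sequence $a_j\uparrow J$. Almost every $z$ lies on none of the cycles $\gamma_{a_j}$, and \eqref{At} bounds the first term.

For (3), take $a\in(\Phi_v(z),J)$. The index is one, and the first term dominates.
\end{proof}

The next lemma is the key step. It shows that the bound $\e^{-tJ}$ for $F_t$ cannot be improved anywhere near infinity.

\begin{lemma}\label{key}
Assume that $\dist(\Omega,\R)>0$. Then there is no nonempty open set $W\subseteq\{|z|>R\}$ with
\begin{equation}\label{gain}
\limsup\frac1t\log\sup_W|F_t|<-J .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1:} \emph{There is a point $z_*\in\C_+$ in the closures of both $\Omega$ and $D$.}

Let $\eta=\frac12\min\{1,\dist(\Omega,\R)\}$. For each $j\geqslant1$, the set $\Omega_v(J+1/j)$ comes arbitrarily close to $\R$. By (R1), it contains a path in the compact set $\{|z|\leqslant R,\ \im z\geqslant\eta\}$ that joins the line $\im z=\eta$ to the circle $|z|=R$. A subsequence of these paths converges in the Hausdorff metric to a compact connected set $\mathcal C$. This set meets both the line and the circle, and $\Phi_v\leqslant J$ on it.

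A nonconstant harmonic function has no local minimum, so $\mathcal C\subseteq\overline\Omega\cup\overline D$. A point of $\mathcal C$ on the circle lies in $\overline\Omega$, by (R2). A point of $\mathcal C$ on the line does not lie in $\overline\Omega$, so it lies in $\overline D$. Since $\mathcal C$ is connected, it contains a point $z_*\in\overline\Omega\cap\overline D$. As $\Omega$ and $D$ are open and disjoint, $\Phi_v(z_*)=J$.

In a suitable holomorphic coordinate $\zeta$ centered at $z_*$, defined for $|\zeta|<2\rho$, we have
\begin{equation*}
J-\Phi_v=\re\zeta^m\qquad\text{for some }m\geqslant1 .
\end{equation*}
The set $\{\re\zeta^m>0\}$ consists of $m$ sectors, each contained in $\Omega$ or in $D$. Both possibilities occur, so $m\geqslant2$. After rotating $\zeta$ by a root of unity, the sector $|\arg\zeta|<\pi/(2m)$ lies in $\Omega$.

{\bf Step 2:} \emph{A subharmonic limit.}

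Suppose that \eqref{gain} holds. Apply Lemma \ref{compact} to $J+\frac1t\log|F_t|$ on $\C\setminus I$. The first alternative is excluded by Lemma \ref{Ft}(3), since $D\neq\emptyset$. So a subsequence converges, in $L^1_{\mathrm{loc}}$ and almost everywhere, to a subharmonic function $h$. By Lemma \ref{Ft},
\begin{equation}\label{h}
h=J-\Phi_v\ \text{ on }D,\qquad h\leqslant\max\{0,J-\Phi_v\}\ \text{ on }\C_+ .
\end{equation}
The same lemma gives $h\leqslant0$ on each of the two connected open sets
\begin{equation*}
U=\Omega\cup\{|z|>R\},\qquad
S=\Big\{0<|\zeta|<2\rho,\ |\arg\zeta|<\frac{3\pi}{2m}\Big\}.
\end{equation*}
Indeed, every point of $U\cup S$ either lies in $\Omega$ or satisfies $\Phi_v\geqslant J$. For $U$ this follows from (R1) and (R2).

By \eqref{gain}, $h<0$ on $W\subseteq U$. The strong maximum principle gives $h<0$ on $U$. Since $S$ meets $\Omega$, it also gives $h<0$ on $S$.

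{\bf Step 3:} \emph{The contradiction at $z_*$.}

The arc $\{|\zeta|=\rho,\ |\arg\zeta|\leqslant\pi/m\}$ is a compact subset of $S$. By upper semicontinuity, $h\leqslant-c\rho^{m/2}$ on this arc for some $c>0$. The harmonic function $\re\zeta^{m/2}$ vanishes on the rays $\arg\zeta=\pm\pi/m$. So the maximum principle gives
\begin{equation*}
h\leqslant-c\re\zeta^{m/2}\qquad\text{for }0<|\zeta|<\rho,\ |\arg\zeta|<\pi/m .
\end{equation*}
In all other directions, $h\leqslant|\zeta|^m$ by \eqref{h}. The sub-mean value inequality on the circle $|\zeta|=r$ now yields
\begin{equation*}
h(z_*)\leqslant r^m-\frac{2c}{\pi m}\,r^{m/2},
\end{equation*}
which is negative for small $r$. On the other hand, $z_*\in\overline D$ and $\Phi_v(z_*)=J$. So \eqref{h} and upper semicontinuity give $h(z_*)\geqslant0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
(1) Suppose that the claim fails. After passing to a subsequence, there is $\delta>0$ such that $|u_k(s)|\leqslant\e^{-t(J+\delta)}$ for $0\leqslant s\leqslant t$. We have
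\begin{equation*}
\frac{\dd}{\dd s}\Big(\e^{\ii sz}\langle\delta_k,\e^{-\ii sH}(z-H)^{-1}\psi\rangle\Big)=\ii\,\e^{\ii sz}u_k(s).
\end{equation*}
Integrating over $[0,t]$ gives
\begin{equation}\label{duhamel}
|F_t(z)-A_t(z)|=\Big|\int_0^t\e^{-\ii(t-s)z}u_k(s)\,\dd s\Big|
\leqslant t\,\e^{-t(J+\delta-\max\{\im z,0\})}.
\end{equation}
We distinguish two cases.

{\bf Case 1:} $\dist(\Omega,\R)=0$. Choose $z\in\Omega$ with $\im z<\delta$ and $r_0(z)\neq0$. By Lemma \ref{Ft}(1) and \eqref{duhamel}, $\limsup\frac1t\log|A_t(z)|\leqslant-J$. This contradicts \eqref{At}, because $\Phi_v(z)<J$.

{\bf Case 2:} $\dist(\Omega,\R)>0$. Let $W=\{R<|z|<R+1,\ \im z<0\}$. By (R1), $\Phi_v>J+1$ on $W$. Then \eqref{At} and \eqref{duhamel} imply \eqref{gain}, which contradicts Lemma \ref{key}.

(2) Suppose that the claim fails. After passing to a subsequence, there is $\delta>0$ such that
\begin{equation*}
\sum_{|n-k|\leqslant\varepsilon t}|u_n(t)|^2\leqslant\e^{-2t(J+\delta)} .
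\end{equation*}
For $|z|>B$ we expand
\begin{equation*}
F_t(z)=\sum_{j\geqslant0}z^{-j-1}\langle H^j\delta_k,\e^{-\ii tH}\psi\rangle .
\end{equation*}
The vector $H^j\delta_k$ has norm at most $B^j$ and is supported in $[k-j,k+j]$. So the inner product is at most $B^j\e^{-t(J+\delta)}$ in modulus for $j\leqslant\varepsilon t$, and at most $B^j$ for all $j$. Hence $|F_t|\leqslant C\e^{-t(J+\delta)}$ on
\begin{equation*}
W=\big\{|z|>\max\{R,\,2B,\,B\e^{(J+\delta)/\varepsilon}\}\big\}.
\end{equation*}
Since $v>v_c$, Lemma \ref{separated} gives $\dist(\Omega,\R)>0$. This contradicts Lemma \ref{key}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{ldp}}

\begin{proof}[Proof of Theorem \ref{main}]
The limit \eqref{site} follows from Proposition \ref{upper} and Proposition \ref{lower}(1). For \eqref{tail}, apply the same two statements with $k$ the first site in $[vt,\infty)$. The translation made in Section 2 changes $k$ by a constant, which does not affect the condition $k/t\to v$.
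\end{proof}

\begin{proof}[Proof of Theorem \ref{ldp}]
Both upper bounds follow from \eqref{tail}.

(1) Take $v''\in(v,v')$, and $\varepsilon>0$ with $v<v''-\varepsilon<v''+\varepsilon<v'$. Proposition \ref{lower}(2), applied at the velocity $v''>v_c$, gives
\begin{equation*}
\liminf_{t\to\infty}\frac1t\log P_t([vt,v't))\geqslant-2J(v'').
\end{equation*}
Now let $v''\downarrow v$ and use the continuity of $J$.

(2) By (1), we may assume $0<v<v_c$. Since $L^+=0$, we have $J(v)=J(v_c)=0$. As $P_t([vt,\infty))\geqslant P_t([v_ct,\infty))$, the claim follows from (1) at $v_c$.
\end{proof}

\section{Applications of Theorem \ref{main}}

\subsection{Explicit values of the rate}

By the minimum principle, each component of $\{z\in\C_+:\Phi_v(z)<a\}$ is unbounded or has distance zero from $\R$. We use this in parts (1) and (2).

\begin{proof}[Proof of Corollary \ref{explicit}]
(1) If $v>v_*$, then $J(v)>0$ by \eqref{line}. Let $v<v_*$ and $\eta>0$. There is a point $z$ with $\im z=\eta$ and $\Phi_v(z)<0$. Take $a\in(\Phi_v(z),0)$. Since $L\geqslant0$, the component of $\{\Phi_v<a\}$ containing $z$ lies above the line $\im w=-a$. It is therefore unbounded, and $z\in\Omega_v(0)$. As $\eta$ was arbitrary, $J(v)=0$. The case $v=v_*$ follows by continuity.

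(2) Let $a=\Phi_v(z)=v\ell(\eta)-\eta$. By \eqref{line}, $J(v)\geqslant a$. The choice of $v$ makes $z$ a critical point of $\Phi_v$. So
\begin{equation*}
a-\Phi_v(w)=\re\big(c(w-z)^m\big)+O(|w-z|^{m+1})
\end{equation*}
for some $c\neq0$ and $m\geqslant2$. Hence there are two short open segments issuing from $z$, one above and one below the line $\im w=\eta$, on which $\Phi_v<a$.

Let $W_+$ and $W_-$ be the components of $\{w\in\C_+:\Phi_v(w)<a\}$ that contain these segments. Neither meets the line. Thus $W_+$ stays away from $\R$ and is unbounded. The component $W_-$ is bounded by the growth of $L$, so it has distance zero from $\R$. For every $b>a$, the connected set $W_-\cup\{z\}\cup W_+$ lies in $\Omega_v(b)$. Therefore $J(v)\leqslant a$.

(3) We have
\begin{equation*}
\partial_\eta L(E+\ii\eta)=\int\frac{\eta\,\dd N(x)}{(E-x)^2+\eta^2}\leqslant\pi\rho .
\end{equation*}
So $\Phi_v$ is nonincreasing on upward vertical rays when $v\leqslant1/(\pi\rho)$. Lemma \ref{basic}(1) gives $J(v)\leqslant vL(E)$ for every $E\in\R$. The reverse inequality follows from \eqref{line} as $\eta\downarrow0$, since $\ell(\eta)\geqslant\inf_\R L$.
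\end{proof}

\subsection{The imaginary gauge bound}

We need the following description of the spectrum of $H_g$.

\begin{theorem}[\cite{WWYZ}, Theorem 1.1]\label{HN}
Under the assumptions of Theorem \ref{convex}(1), for every $g>0$,
\begin{equation*}
\sigma(H_g)=\{z\in\C:L(z)=g\}\cup\{E\in\sigma(H):L(E)>g\}.
\end{equation*}
\end{theorem}

The operator in \cite{WWYZ} is unitarily equivalent to $H_g^*$, through multiplication by $(-1)^n$. This makes no difference, because the set on the right is symmetric about $\R$.

\begin{proof}[Proof of Theorem \ref{convex}(1)]
The function $\ell$ is continuous, strictly increasing and unbounded. By Theorem \ref{HN}, $\Lambda(g)=0$ if $g\leqslant\ell(0+)$. Otherwise $\Lambda(g)$ is the unique $\eta>0$ with $\ell(\eta)=g$.

In both cases $\ell(\eta)>g$ for every $\eta>\Lambda(g)$. So \eqref{line} gives $gv-J(v)\leqslant\Lambda(g)$ for all $v>0$. If $\Lambda(g)>0$, then Corollary \ref{explicit}(2) with $\eta=\Lambda(g)$ provides a velocity at which equality holds. If $\Lambda(g)=0$, let $v\downarrow0$. This proves the formula for $\Lambda$. The last statement follows by Legendre duality, since $J$ is continuous and nondecreasing with $J(0+)=0$.
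\end{proof}

\subsection{A nonconvex rate function}

\begin{proof}[Proof of Theorem \ref{convex}(2)]
Let
\begin{equation*}
\Pi(z)=z^2(z-\lambda^3+\lambda^2)(z-\lambda^3)(z-\lambda^3-\lambda^2).
\end{equation*}
By Weyl's inequality, the ordered eigenvalues of $H_{[1,n]}$ differ from its ordered diagonal entries by at most $2$. Hence
\begin{equation}\label{Pi}
\Big|L(z)-\frac15\log|\Pi(z)|\Big|\leqslant\frac2{\im z},\qquad z\in\C_+ .
\end{equation}
Fix $x>0$, and put $v=5x\lambda$ and $q(x)=x\log x-x$. We claim that
\begin{equation}\label{limit}
\lim_{\lambda\to\infty}\Big(\frac{J(5x\lambda)}{\lambda}-11x\log\lambda\Big)=\min\{q(2x),q(x)\}.
\end{equation}
By \eqref{Pi}, for $\im z\geqslant\sqrt\lambda$ we have
\begin{equation}\label{scaled}
\frac{\Phi_v(z)}{\lambda}=x\log|\Pi(z)|-\frac{\im z}{\lambda}+o(1).
\end{equation}

For the upper bound, use Lemma \ref{basic}(1) with $E=0$ and with $E=\lambda^3$. Since $L$ increases along vertical rays, omitting the part $\im z<\sqrt\lambda$ changes the supremum of $\Phi_v$ by at most $\sqrt\lambda$. Uniformly in $y>0$,
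\begin{align*}
|\Pi(\ii\lambda y)|&\leqslant(1+o(1))\,\lambda^{11}y^2(1+y/\lambda)^3,\\
|\Pi(\lambda^3+\ii\lambda y)|&\leqslant(1+o(1))\,\lambda^{11}y\,(1+y/\lambda)^4 .
\end{align*}
Insert these bounds in \eqref{scaled}, and use $\log(1+y/\lambda)\leqslant y/\lambda$ and $\sup_{y>0}(x\log y-y)=q(x)$. This gives the upper bound in \eqref{limit}.

For the lower bound, use Lemma \ref{basic}(2) with the following curve $\Gamma$. It runs at height $2x\lambda$ for $\re z\leqslant\lambda^3/2$ and at height $x\lambda$ for $\re z\geqslant\lambda^3/2$, and a vertical segment joins the two pieces. Points of $\Gamma$ are of three kinds.
\begin{itemize}
\item Within distance $\lambda^{3/2}$ of $0$, we have $|\Pi|\geqslant(1-o(1))\lambda^{11}(2x)^2$.
\item Within distance $\lambda^{3/2}$ of one of the other three roots of $\Pi$, we have $|\Pi|\geqslant(1-o(1))\lambda^{11}x$.
\item At all remaining points, $|\Pi|\geqslant c\lambda^{23/2}$ for an absolute constant $c>0$.
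\end{itemize}
By \eqref{scaled}, this proves \eqref{limit}.

Finally, $q(2x)-q(x)=x\log(4x/\e)$. So the minimum in \eqref{limit} equals $q(2x)$ for $x<\e/4$ and $q(x)$ for $x>\e/4$. At $x=\e/4$ its derivative drops from $2-2\log2$ to $1-2\log2$. The limit in \eqref{limit} therefore violates the convexity inequality at some three points. The subtracted term is linear in $x$, so for all large $\lambda$ the function $J$ violates this inequality at the corresponding three velocities. By \eqref{limit}, $J$ is positive at these velocities.
\end{proof}

\end{document}
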